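\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{CThm}[Thm]{Compression theorem}
\newtheorem{Crlr}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem*{Rem}{Remark}
\newtheorem*{Ques}{Question}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\def\integ{\mathbb{Z}}
\def\rat{\mathbb{Q}}
\def\FF{\mathbb{F}}
\DeclareMathOperator{\ed}{ed}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\Aut}{Aut}

\title{Essential dimension of cyclic and semidirect product groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A bound of Ledet states that a cyclic group of prime order $\ell$ has essential
dimension at most $\varphi(t)$ over a field $k$, where $t$ is the degree over $k$
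of an $\ell$'th root of unity. The same bound holds for $C_\ell \rtimes C_t$ over
the complex numbers. No action on a torus does better, and it has been an open
problem whether the bound is the true value.

We show that in general it is not. For every prime $t \geq 5$ other than $7$ we
give primes $\ell$ for which both essential dimensions are at most
$\varphi(t) - 1$. The proof uses a Galois monomial map to pass between a cubic and
a quartic trace equation. In particular, $C_{11}$ has essential dimension $3$
over $\rat(\sqrt{-11})$.
\end{abstract}

\section{Introduction}

All fields in this paper have characteristic zero. We fix a field $k$, a prime
$\ell$ and a primitive $\ell$'th root of unity $\zeta$, and we write $C_n$ for the
cyclic group of order $n$. For a finite group $G$, we denote by $\ed_k(G)$ its
essential dimension in the sense of Buhler and Reichstein \cite{BR}. This is the
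number of parameters needed to write down an arbitrary $G$-Galois extension of a
field containing $k$. We treat two situations together.

\begin{Def} \label{type}
Let $t$ divide $\ell - 1$. The pair $(G,k)$ is of type $(\ell,t)$ if either
\begin{enumerate}
\item[(i)] $G = C_\ell$ and $[k(\zeta):k] = t$, or
\item[(ii)] $G = C_\ell \rtimes C_t$ with $C_t$ acting faithfully on $C_\ell$, and
$\zeta \in k$.
\end{enumerate}
\end{Def}

For such a pair one has Ledet's bound $\ed_k(G) \leq \varphi(t)$, where $\varphi$
is Euler's function (\cite{Led}, \cite{JLY}). It is usually stated over $\rat$,
and we recall the argument for any $k$ in section \ref{action}. The bound comes
from an action of $G$ on a torus, and no torus of smaller dimension will serve.
This leaves the following problem.

\begin{Ques}
If $(G,k)$ is of type $(\ell,t)$, is $\ed_k(G) = \varphi(t)$?
\end{Ques}

The answer is yes when $\varphi(t) \leq 2$, by the description of groups of
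essential dimension one. The theorems of Florence \cite{Fl} and of Karpenko and
Merkurjev \cite{KM} compute the essential dimension of $\ell$-groups when
$\zeta \in k$, but they work one prime at a time, and for $C_\ell$ they yield only
the lower bound $1$. We refer to \cite{Me} for a survey. Reichstein \cite{Re}
obtained growing lower bounds for metacyclic groups from the Jordan property of
Cremona groups. In the other direction, Duncan and Reichstein \cite{DR} showed
that the Cassels--Swinnerton-Dyer conjecture would give upper bounds from actions
on cubic hypersurfaces. That conjecture says that a cubic form with a nontrivial
zero over an extension of degree prime to $3$ has one over the ground field. As
far as we know, it is open when the number of variables is large.

The aim of this note is to answer the question in the negative, unconditionally
and for infinitely many $t$. The primes which occur are described as follows.

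\begin{Def} \label{nt}
Let $g(X) = X^3 - X^2 + 1$. For odd $t$ we write $n_t$ for the absolute value of
the resultant of $g(X)$ and $X^t - 1$.
\end{Def}

For prime $t$ the first values are:
$$
\begin{array}{c|ccccccccc}
t   & 5  & 7 & 11 & 13 & 17  & 19  & 23  & 29   & 31 \\ \hline
n_t & 11 & 8 & 23 & 53 & 103 & 191 & 691 & 59^2 & 6263
\end{array}
$$

\begin{CThm} \label{main}
Let $t \geq 5$ be a prime other than $7$. Then $n_t > 1$, and every prime divisor
$\ell$ of $n_t$ satisfies $\ell \equiv 1 \pmod t$. For every such $\ell$ and every
pair $(G,k)$ of type $(\ell,t)$,
$$\ed_k(G) \leq t - 2 < \varphi(t).$$
\end{CThm}

The proof occupies section \ref{proof section}. Its main tool is taken from
Krashen's work on Amitsur's conjecture \cite{Kr}. There a unit of
$\integ\langle\sigma\rangle/(1 + \sigma + \cdots + \sigma^{t-1})$ is turned into a
birational map, called a Galois monomial map, which changes the exponent in a norm
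equation. We use such a unit to change the degree of a trace equation from three
to four. This produces a zero of degree at most four on a cubic form in $t$
variables, whose evident zeros have degree $t$. A zero of degree four can then be
made rational.

Before stating a corollary, we observe that for each $t$ Ledet's bound can fail
for only finitely many $\ell$. The argument is the one used by Prokhorov and
Shramov in \cite{PS}, and it plays no part in the proof of theorem \ref{main}.

\begin{Prop} \label{large}
For each $d$ there is a constant $\ell_0(d)$ with the following property. If
$\ell > \ell_0(d)$, $t = [k(\zeta):k]$ and $\ed_k(C_\ell) \leq d$, then
$\ed_k(C_\ell) = \varphi(t)$. One may take $\ell_0(2) = 7$.
\end{Prop}
\begin{proof}
Let $Y$ be a unirational $k$-variety of dimension at most $d$ with a birational
automorphism $\gamma$ of order $\ell$. It is enough to show, by induction on
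$\dim Y$, that $\dim Y \geq \varphi(t)$. By equivariant resolution and the
equivariant minimal model program (\cite{BCHM}, \cite{PS}), we may assume that
$\gamma$ is regular and that there is an equivariant Mori fiber space $Y \to Z$.
If $\gamma$ acts nontrivially on $Z$, the induction hypothesis applies to $Z$.
Otherwise $\gamma$ acts on the generic fiber $Y'$. This is a terminal Fano variety
over $k' = k(Z)$, and $[k'(\zeta):k'] = t$.

By Birkar's theorem \cite{Bi}, terminal Fano varieties of dimension at most $d$
form a bounded family. Using a fixed multiple of the anticanonical class, we may
therefore view $\Aut(Y')$ as the stabilizer, in a projective linear group, of a
point on one of finitely many Hilbert schemes. So its number of geometric
components is at most some $\ell_0(d)$. For $d \leq 2$, $Y'$ is a conic or a smooth
del Pezzo surface, and the number of components has no prime factor above $7$.

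Thus $\gamma$ lies in the identity component of $\Aut(Y')$. Being semisimple, it
lies in a maximal torus $T$ defined over $k'$. Since $T$ acts faithfully,
$\dim T \leq \dim Y'$. Finally, a torus with a $k'$-point of order $\ell$ has
dimension at least $\varphi(t)$ (\cite{Se}, Theorem 4).
\end{proof}

\begin{Crlr}
\begin{enumerate}
\item[(a)] If $[k(\zeta_{11}):k] = 5$, for example if $k = \rat(\sqrt{-11})$, then
$\ed_k(C_{11}) = 3$. Also $\ed_{\mathbb{C}}(C_{11} \rtimes C_5) = 3$.
\item[(b)] If $k = \rat(\sqrt{-23})$, then $\ed_k(C_{23}) \leq 9$, where Ledet's
bound is $10$.
\item[(c)] If $k = \rat(\sqrt{-6263})$, then $\ed_k(C_{6263}) \leq 2929$, where
Ledet's bound is $3000$.
\end{enumerate}
\end{Crlr}
\begin{proof}
The upper bounds in (a) and (b) are the cases $t = 5$ and $t = 11$ of the theorem.
The lower bound for $C_{11}$ is proposition \ref{large} with $d = 2$. The lower
bound for $C_{11} \rtimes C_5$ holds because this group does not occur in Duncan's
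classification of groups of essential dimension at most two \cite{Du}.

For (c), the number $\ell = 6263 = 2 \cdot 31 \cdot 101 + 1$ is prime, and
$[k(\zeta):k] = 31 \cdot 101$. Let $k \subset k_1 \subset k(\zeta)$ be the
intermediate field with $[k_1:k] = 101$. The theorem gives
$\ed_{k_1}(C_\ell) \leq 29$, and lemma \ref{weil} gives
$\ed_k(C_\ell) \leq 101 \cdot 29$.
\end{proof}

\begin{Rem}
The passage from a zero of degree four to a rational zero (proposition
\ref{quartic}) is the case of the Cassels--Swinnerton-Dyer conjecture which,
together with degree ten, was left open for cubic surfaces by Coray \cite{Co}. Our
recollection is that it was settled in 2026 by Alexeev and Schreieder and by
Koll\'ar. We have not been able to consult that work, so we include a proof, which
may well coincide with one of theirs. We claim no novelty for it.

For $t = 5$ our hypersurface is the Klein cubic threefold, whose relation to
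essential dimension is discussed in \cite{Be} and \cite{DR}. That case can also be
approached through cubic surfaces, and we claim no priority for it. For
$t \geq 11$ the hypersurface has dimension at least $9$, and the reduction to degree
four is the new step.
\end{Rem}

\begin{Rem}
We do not determine $\ed_k(G)$ exactly for $t \geq 11$. Our method needs $t$ to be
odd, so the special case $k = \rat$ of the question, where $t = \ell - 1$, remains
open.
\end{Rem}

\section{Preliminaries}

We first fix some notation. A cubic form over a field $L$ is called isotropic if it
has a nonzero zero over $L$. If $\sigma$ is an automorphism of order $t$ of a field
$K$, the group algebra $\integ\langle\sigma\rangle$ acts on $K^*$. We write this
action exponentially: for $P = \sum p_i \sigma^i$,
$$x^P = \prod_i \sigma^i(x)^{p_i}.$$
Thus $(x^P)^{P'} = x^{PP'}$. We put $\epsilon(P) = \sum p_i$ and
$N = 1 + \sigma + \cdots + \sigma^{t-1}$, so that $x^N$ is the norm of $x$ and
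$PN = \epsilon(P)N$.

\subsection{Essential dimension}

Let $V$ be a faithful representation of a finite group $G$ over $k$. Then
$\ed_k(G)$ is the least transcendence degree over $k$ of a $G$-stable subfield
$k \subset M_0 \subset k(V)$ on which $G$ acts faithfully. This number does not
depend on $V$ (\cite{BR}, Theorem 3.1). Equivalently, it is the least dimension of
a faithful $G$-variety which is the target of a dominant equivariant rational map
from $V$. Such a map is called a compression.

\begin{Lem} \label{weil}
If $k_1/k$ is finite, then $\ed_k(G) \leq [k_1:k] \ed_{k_1}(G)$.
\end{Lem}
\begin{proof}
A compression $V_{k_1} \dashrightarrow Y$, with $Y$ quasi-projective, corresponds
to an equivariant rational map from $V$ to the Weil restriction $R_{k_1/k}Y$. The
closure of its image has dimension at most $[k_1:k]\dim Y$. It dominates $Y$ after
extension of scalars to $k_1$, so $G$ acts on it faithfully.
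\end{proof}

\subsection{Cubic forms with a zero of degree four}

We work first with coordinates $x_1, \ldots, x_4$ dual to a basis
$e_1, \ldots, e_4$ of a vector space over an algebraically closed field.

\begin{Def}
An alternating $4 \times 4$ matrix $v = (v_{ij})$ is admissible if $v_{ij} \neq 0$
for $i \neq j$ and
$$\frac{1}{v_{12}v_{34}} - \frac{1}{v_{13}v_{24}} + \frac{1}{v_{14}v_{23}} \neq 0.$$
For such a matrix we put $v_i = \sum_j v_{ij}e_j$. We let
$Z_v \subset \mathbb{P}^3$ be the scheme of length $8$ which consists of the four
points $[e_i]$, each doubled in the direction of $v_i$.
\end{Def}

\begin{Lem} \label{octad}
If $v$ is admissible, then the quadratic forms vanishing on $Z_v$ form a space of
dimension three, and they generate the homogeneous ideal of $Z_v$.
\end{Lem}
\begin{proof}
A quadratic form vanishing at the $e_i$ may be written $\sum_{i<j} q_{ij}x_ix_j$,
and we set $q_{ji} = q_{ij}$. It vanishes on $Z_v$ if and only if
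$\sum_{j \neq i} q_{ij}v_{ij} = 0$ for each $i$. This says that the alternating
matrix $(q_{ij}v_{ij})$ is a $1$-cycle on the complete graph with four vertices.
These cycles form a space of dimension three, spanned by the triangles. Writing
$u_{ij} = 1/v_{ij}$, we see that our space of forms is spanned by
$$q^{ijh} = u_{ij}x_ix_j + u_{jh}x_jx_h + u_{hi}x_hx_i,$$
for distinct $i,j,h$.

Let $x \neq 0$ be a common zero. If some $x_i$ is zero, then $x_jx_h = 0$ for all
distinct $j, h \neq i$, so $[x]$ is one of the four given points. If no $x_i$ is
zero, put $y_i = 1/x_i$. Dividing $q^{ijh}$ by $x_ix_jx_h$ gives
$$u_{ij}y_h + u_{jh}y_i + u_{hi}y_j = 0,$$
that is, $u \wedge y = 0$. As $y \neq 0$, the bivector $u$ is decomposable and its
Pfaffian vanishes. This contradicts admissibility.

So the three quadrics meet in a finite scheme, which has length $8$ by B\'ezout's
theorem. It contains $Z_v$ and hence equals $Z_v$. The equations of a complete
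intersection generate its homogeneous ideal, which finishes the proof.
\end{proof}

\begin{Prop} \label{quartic}
Let $C$ be a cubic form on an $L$-vector space $V$ of dimension at least four. If
$C$ is isotropic over an extension $E/L$ of degree $1$, $2$ or $4$, then $C$ is
isotropic over $L$.
\end{Prop}
\begin{proof}
Consider the corresponding point of the hypersurface $C = 0$. If its residue field
is quadratic over $L$, then the line joining it to its conjugate is defined over
$L$. This line either lies on the hypersurface or meets it in a third, rational,
point. We may therefore assume that $[E:L] = 4$ and that the four conjugates of the
zero are pairwise non-proportional.

Let $B$ be the $L$-variety of pairs $(e, C)$, where $e \in V \otimes E$ has pairwise
linearly independent conjugates $e_1, \ldots, e_4$, and $C$ is a cubic form
vanishing on them. Four distinct points impose independent conditions on cubics, so
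$B$ is a vector bundle over an open subset of an affine space. In particular it is
smooth and geometrically integral.

It suffices to show that the generic form is isotropic over $L' = L(B)$. Indeed,
our given pair is an $L$-point of $B$, and a regular system of parameters at this
point defines a valuation of $L'$ centered there, with residue field $L$. A zero of
the generic form may be scaled so that its coordinates are integral and one of them
is a unit. It then reduces to a nonzero zero of the given form.

Suppose that $(e,C)$ is a geometric point of $B$ with $e_1, \ldots, e_4$ linearly
independent. On their span, in the dual coordinates,
$$C = \sum_{i \neq j} a_{ij}x_i^2x_j + \sum_{i<j<h} b_{ijh}x_ix_jx_h.$$
For an alternating matrix $v$ set $\phi_i(v) = \sum_{j \neq i} a_{ij}v_{ij}$. This
is the derivative of $C$ at $e_i$ in the direction $v_i$. We claim that at the
generic point of $B$ the common kernel of $\phi_1, \ldots, \phi_4$ contains an
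admissible matrix.

Over the open set where the $e_i$ are independent and the $\phi_i$ are independent,
these kernels form a vector bundle, and admissibility is an open condition on its
total space. So it is enough to exhibit one geometric point of this open set at
which the claim holds. Take $C$ restricting to
$$x_1^2(x_2 - x_3) + x_2^2(x_3 - x_4) + x_3^2(x_4 + x_1) + x_4^2(x_1 - x_2).$$
The $\phi_i$ are then
$$v_{12} - v_{13}, \quad v_{23} - v_{24}, \quad v_{34} - v_{13}, \quad
v_{24} - v_{14}.$$
They are independent, and they vanish on the admissible matrix with $v_{ij} = 1$
for all $i<j$. This proves the claim.

Now let $(e,C)$ be the generic point. The $e_i$ are permuted by the absolute Galois
group of $L'$, so their span is defined by a four-dimensional $L'$-subspace $W$. We
identify $v$ with the bivector $\sum_{i<j} v_{ij}\, e_i \wedge e_j$. The Galois
group permutes the $\phi_i$, so their common kernel is defined by an $L'$-subspace
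of $\bigwedge^2 W$. Since $L'$ is infinite, this subspace contains an admissible
$v$.

The Galois group permutes the pairs $(e_i, v_i)$, so $Z_v$ is defined over $L'$.
Moreover $C$ vanishes on $Z_v$, because $\phi_i(v) = 0$ for all $i$. By lemma
\ref{octad} we may write
$$C|_W = h_1q_1 + h_2q_2 + h_3q_3,$$
where the $q_i$ are quadratic forms and the $h_i$ are linear forms on $W$, all
defined over $L'$. Three linear forms on a space of dimension four have a common
nonzero zero, and this is a zero of $C$.
\end{proof}

\subsection{Group algebra computations}

Following \cite{Kr}, for an element $\tau$ of $\langle\sigma\rangle$ and $j>0$ we
write
$$N_\tau^j = 1 + \tau + \cdots + \tau^{j-1}$$
for the partial norm, and we use the identity
$N_\tau^i N_{\tau^i}^j = N_\tau^{ij}$. The reason for our choice of $g$ is that two
consecutive partial norms clear its negative coefficient. Multiplying out, we have
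\begin{align}
P &:= g(\sigma)N_\sigma^3 = 1 + \sigma + \sigma^5, \label{P} \\
Q &:= g(\sigma)N_\sigma^4 = 1 + \sigma + \sigma^3 + \sigma^6. \label{Q}
\end{align}
From now on $P$ and $Q$ denote these two elements. When $t$ is prime to $6$, both
partial norms are units modulo $N$, so $P$ and $Q$ differ by a unit modulo $N$. We
need the following explicit form of this fact.

\begin{Lem} \label{unit}
If $t$ is prime to $3$, there are $U \in \integ\langle\sigma\rangle$ and
$m \in \integ$ with $PU = Q + 4mN$.
\end{Lem}
\begin{proof}
Choose $j > 0$ and $m \geq 0$ with $3j = 1 + mt$. Then
$N_\sigma^3N_{\sigma^3}^j = N_\sigma^{3j} = 1 + mN$. For
$U = N_{\sigma^3}^jN_\sigma^4$ we obtain
$$PU = g(\sigma)N_\sigma^4(1 + mN) = Q + m\,\epsilon(Q)N = Q + 4mN. \qedhere$$
\end{proof}

\subsection{Galois monomial maps}

Let $K/L$ be a cyclic field extension of degree $t$ with generator $\sigma$, and
let $\lambda \in K$. The coefficients of $P$ and $Q$ are nonnegative, so
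$$C_\lambda(x) = \Tr_{K/L}(\lambda x^P), \qquad
D_\lambda(y) = \Tr_{K/L}(\lambda y^Q)$$
are a cubic and a quartic form on the $L$-vector space $K$. If $E/L$ has degree
prime to $t$, then $K \otimes_L E$ is a field, cyclic over $E$, and the extensions
of these forms to $E$ are given by the same formulas. The Galois monomial map
$y \mapsto y^U$ carries zeros of the quartic to zeros of the cubic:

\begin{Lem} \label{monomial}
Suppose that $t$ is prime to $3$ and $[E:L]$ is prime to $t$. If $D_\lambda$ has a
nonzero zero over $E$, then so does $C_\lambda$.
\end{Lem}
\begin{proof}
A nonzero zero $y \in K \otimes_L E$ of $D_\lambda$ is invertible, so $y^U$ is
defined and nonzero. Its norm $y^N$ lies in $E$, and lemma \ref{unit} gives
$$C_\lambda(y^U) = \Tr\big(\lambda\, y^{Q}(y^N)^{4m}\big)
= (y^N)^{4m}D_\lambda(y) = 0. \qedhere$$
\end{proof}

\section{Proof of the compression theorem} \label{proof section}

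The plan is as follows. We realize $G$ on a field with a Kummer element $x$ for
which $x^P$ is invariant under $C_\ell$. We are free to multiply $x$ by any nonzero
invariant element $y$. If $y$ is a zero of the cubic trace form attached to $x^P$,
then the conjugates of $xy$ satisfy a homogeneous equation with constant
coefficients, and their ratios generate the required subfield. So we must choose
$\ell$, describe the action, and solve the trace equation.

\subsection{The Choice of $\ell$}

\begin{Lem} \label{primes}
Let $t \geq 5$ be a prime other than $7$. Then $n_t > 1$. If $\ell$ is a prime
divisor of $n_t$, then $g$ has a root $a \in \FF_\ell$ of multiplicative order $t$.
In particular $\ell \equiv 1 \pmod t$.
\end{Lem}
\begin{proof}
Let $\rho, \beta, \overline{\beta}$ be the roots of $X^3 - X - 1$, with $\rho$
real. Their product is $1$, and the roots of $g$ are
$-1/\rho, -1/\beta, -1/\overline{\beta}$. Since $t$ is odd,
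$$n_t = (1 + \rho^t)(1 + \beta^t)(1 + \overline{\beta}^{\,t}).$$
We have $|\beta| = \rho^{-1/2}$ and $\rho^t \geq \rho^5 > 4$, so
$n_t > 5(1 - \frac12)^2 > 1$.

If $\ell$ divides $n_t$, then $g$ has a root $a \in \overline{\FF}_\ell$ with
$a^t = 1$. As $g(1) = 1$, the order of $a$ is exactly $t$. Suppose that
$a \notin \FF_\ell$. Since $t$ is prime, $\FF_\ell$ then contains no $t$'th root of
unity except $1$, so the norm of $a$ from $\FF_\ell(a)$ to $\FF_\ell$ is $1$. On the
other hand, the product of the three roots of $g$ is $-1$.

If $a$ has degree two, the remaining root of $g$ must be $-1$, which is impossible
because $g(-1) = -1$. If $a$ has degree three, then $1 = -1$, so $\ell = 2$,
$a \in \FF_8$ and $t = 7$. This case was excluded.
\end{proof}

\subsection{The Action of $G$} \label{action}

Let $(G,k)$ be any pair of type $(\ell,t)$, and let $a \in \FF_\ell^*$ be any
element of order $t$. Put $k' = k(\zeta)$ and
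$$M = k'(x_0, \ldots, x_{t-1}),$$
where the $x_i$ are indeterminates indexed modulo $t$. We define automorphisms
$\gamma$ and $\sigma$ of $M$ by
$$\gamma(x_i) = \zeta^{a^i}x_i, \qquad \sigma(x_i) = x_{i+1}.$$
Here $\gamma$ is the identity on $k'$. In case (ii) of definition \ref{type},
$k' = k$, and $\sigma$ is also the identity on $k'$. In case (i) we let $\sigma$
act on $k'$ by $\sigma(\zeta) = \zeta^a$. This is a generator of the Galois group
of $k'/k$, since $\FF_\ell^*$ has only one subgroup of order $t$.

In case (ii), $\sigma^{-1}\gamma\sigma = \gamma^a$. So
$\langle\gamma,\sigma\rangle \cong G$, and $M = k(V)$ for a faithful representation
$V$ of $G$. In case (i), $\gamma$ and $\sigma$ commute. By Galois descent the
$\sigma$-fixed linear forms make up a faithful $t$-dimensional representation of
$G = \langle\gamma\rangle$ over $k$, and $M^\sigma = k(V)$ for the dual
representation $V$.

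In both cases $\langle\gamma\rangle$ is normal of index $t$ in
$\langle\gamma,\sigma\rangle$. We have the tower
$$L = M^{\langle\gamma,\sigma\rangle} \ \subset\ K = M^{\gamma} \ \subset\ M,$$
in which $K/L$ is cyclic of degree $t$ with generator $\sigma$.

\begin{Lem} \label{subfield}
Let $k' \subset M_0 \subset M$ be a subfield which is stable under $\gamma$ and
$\sigma$, and on which $\gamma$ acts nontrivially. Then
$\ed_k(G) \leq \trdeg_{k'} M_0$.
\end{Lem}
\begin{proof}
In case (ii), $C_\ell$ is its own centralizer in $G$, so it is contained in every
nontrivial normal subgroup. Hence $G$ acts faithfully on $M_0 \subset k(V)$. In
case (i), Galois descent gives $M_0 = k' \otimes_k M_0^\sigma$. So
$M_0^\sigma \subset k(V)$ is a $\gamma$-stable subfield of the same transcendence
degree, and $\gamma$ acts on it nontrivially.
\end{proof}

We note that Ledet's bound follows from this lemma. Write $X^t - 1 = \Phi_t\Psi$,
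where $\Phi_t$ is the cyclotomic polynomial, and let $M_0$ be generated over $k'$ by
the $\sigma$-conjugates of $z = x_0^{\Psi(\sigma)}$. Since $z^{\Phi_t(\sigma)} = 1$,
this field has transcendence degree at most $\varphi(t)$. It is stable under
$\gamma$, and $\gamma(z) = \zeta^{\Psi(a)}z \neq z$, because $a$ is a simple root of
$X^t - 1$ modulo $\ell$ and is a root of $\Phi_t$.

\subsection{A Trace Equation}

The next statement establishes the Cassels--Swinnerton-Dyer conjecture for a family
of cubic forms in an unbounded number of variables.

\begin{Thm} \label{trace}
Let $K/L$ be a cyclic field extension with generator $\sigma$, whose degree $t > 1$
is prime to $6$. For every $\lambda \in K$ there is $y \in K^*$ with
$$\Tr_{K/L}\big(\lambda\, y\,\sigma(y)\,\sigma^5(y)\big) = 0.$$
\end{Thm}
\begin{proof}
We must show that $C_\lambda$ is isotropic. If $\Tr(\lambda) = 0$ we take $y = 1$.
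Otherwise choose $\theta \in K$ with $\theta \notin L$, and restrict the quartic
form to the line through $1$ and $\theta$:
$$f(s) = D_\lambda(s - \theta) =
\Tr\big(\lambda(s - \theta)(s - \sigma\theta)(s - \sigma^3\theta)
(s - \sigma^6\theta)\big).$$
This is a polynomial in $L[s]$ of degree four, with leading coefficient
$\Tr(\lambda)$. It has an irreducible factor of degree $1$, $2$ or $4$, since a
cubic factor leaves a linear one. Let $E/L$ be generated by a root $s_0$ of such a
factor.

The degree $[E:L]$ is prime to $t$. The element $s_0 - \theta \in K \otimes_L E$ is
nonzero, because $1$ and $\theta$ remain linearly independent over $E$, and it is a
zero of $D_\lambda$. By lemma \ref{monomial}, $C_\lambda$ is isotropic over $E$.
Since $\dim_L K = t \geq 5$, proposition \ref{quartic} shows that $C_\lambda$ is
isotropic over $L$.
\end{proof}

\subsection{Proof of the Main Theorem}

The assertions of theorem \ref{main} about $n_t$ and $\ell$ are contained in lemma
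\ref{primes}. That lemma also provides the element $a$ required in the following
statement, which therefore completes the proof.

\begin{Thm}
Let $(G,k)$ be of type $(\ell,t)$ with $t > 1$ prime to $6$. If $g$ has a root
$a \in \FF_\ell$ of order $t$, then $\ed_k(G) \leq t - 2$.
\end{Thm}
\begin{proof}
Use this $a$ to form the fields $L \subset K \subset M$ of section \ref{action},
and put
$$\lambda = x_0^P = x_0x_1x_5.$$
By (\ref{P}) we have $1 + a + a^5 = g(a)(1 + a + a^2) = 0$ in $\FF_\ell$. So
$\gamma(\lambda) = \lambda$, that is, $\lambda \in K$. By theorem \ref{trace} there
is $y \in K^*$ with $\Tr_{K/L}(\lambda y^P) = 0$.

Set $z_i = \sigma^i(x_0y) = x_i\,\sigma^i(y)$. These elements of $M$ are nonzero,
and since $\sigma^i(y) \in K$ they satisfy
$$\sigma(z_i) = z_{i+1}, \qquad \gamma(z_i) = \zeta^{a^i}z_i.$$
It follows that the field
$$M_0 = k'(z_1/z_0, \ldots, z_{t-1}/z_0)$$
is stable under $\sigma$ and $\gamma$. The element $\gamma$ multiplies $z_1/z_0$ by
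$\zeta^{a-1} \neq 1$, so it acts nontrivially on $M_0$. Finally,
$$\sum_{i=0}^{t-1} z_iz_{i+1}z_{i+5}
= \sum_{i=0}^{t-1} \sigma^i\big(\lambda y^P\big)
= \Tr_{K/L}(\lambda y^P) = 0.$$
Dividing by $z_0^3$ gives a nontrivial polynomial relation over $k'$ among the
$t - 1$ generators of $M_0$. Hence $\trdeg_{k'} M_0 \leq t - 2$, and lemma
\ref{subfield} gives
$$\ed_k(G) \leq t - 2. \qedhere$$
\end{proof}

\end{document}
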